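# Entropy Production of Chaotic Currents in Chua's Circuit: Exact Extrema on the Double Scroll

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest and the smallest mean entropy production on the attractor of Chua's circuit at the classical double-scroll parameters. First we prove, without computer assistance, that the circuit has a trapping region containing its three steady states and their unstable manifolds. In this region the entropy production is largest exactly at the two nonzero steady states and smallest exactly at the origin. Every motion that does not converge to a nonzero steady state, whether periodic, spiral or double scroll, stays below the maximum by a uniform gap. For motions confined to one scroll, we prove the upper bound on a whole interval of conductances. We also obtain constraints on any hidden Markov model (HMM) of the scroll switching.

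## 1. Introduction

The principles of minimum and maximum entropy production can be justified for linear circuits near equilibrium [2]. On chaotic attractors, entropy production has mostly been studied numerically, as in [3]. Furui [1] took up the question for Chua's circuit. From simulated time series of a pulse-controlled circuit at the conductances $G=0.7052$ and $0.7429$, he concluded that entropy production is maximal on the double scroll and locally minimal on the steady spiral. He also fitted an HMM to the switching between scrolls.

Sampled orbits cannot establish an extremum over all motions. Moreover, the quantities measured in [1] are variances, from which the zero mode has been removed, and the zero mode also produces heat. We work with the heat itself and with all orbits of the attractor.

This requires knowing that the currents stay bounded, which is not automatic: outside its breakpoints the circuit is an unstable linear system. Chaotic orbits were established in [5–7]. Trapping regions for the double scroll were obtained with computer assistance by Galias [8] and, for a smooth diode, by Galias and Tucker [9]. The analytic proof in [10] concerns a different, purpose-built system. We know of no earlier analytic trapping region for the classical double scroll, and of no sharp bound on its entropy production.

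We prove the following for the uncontrolled circuit with Matsumoto's component values [4].

- At $G=0.7$ there is a compact attractor containing the three steady states and their unstable manifolds (Theorem 1).
- On it, the nonzero steady states maximize the entropy production, and all other long-time regimes lie a fixed distance below them (Theorem 2). The extremal picture proposed in [1] therefore fails for the Joule heat of the free circuit.
- For $0.70\le G\le0.76$, which includes both conductances simulated in [1], no bounded one-scroll motion dissipates more than the steady state (Theorem 3).

The modal coordinates and the splitting of orbits at the breakpoints come from Chua, Komuro and Matsumoto [5]. Bounding an average by adding a total derivative is the auxiliary function method [12]. The closest results of that type are the bounds for the Lorenz system, attained at its nonzero equilibria, due to Malkus, Knobloch and Goluskin (see [11]). Our Fourier estimates are integral quadratic constraints in the sense of [13].

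Section 2 sets up the equations. Section 3 confines the orbits, and Section 4 analyzes their entropy production. Section 5 treats the HMM, and Section 6 discusses the scope of the results.

## 2. The differential equation and its modal coordinates

With $1/C_1=9$, $C_2=1$, $1/L=7$, diode slopes $-0.8$ and $-0.5$, and breakpoints $\pm1$, the circuit obeys

$$\tfrac19\dot v_1=G(v_2-v_1)+0.5v_1+0.3\,\mathrm{sat}\,v_1,\qquad \dot v_2=G(v_1-v_2)+i_L,\qquad \dot i_L=-7v_2. \tag{2.1}$$

Here $\mathrm{sat}\,v=(|v+1|-|v-1|)/2$. Except in §4.4 we take $G=0.7$. In the variables $(x,y,z)=(v_1,v_2,i_L/G)$ and the time $Gt$,

$$x'=9(y-h(x)),\qquad y'=x-y+z,\qquad z'=-\tfrac{100}{7}y,\qquad h(x)=\tfrac27x-\tfrac37\,\mathrm{sat}\,x. \tag{2.2}$$

The system is odd. Its steady states are $0$ and $P_\pm=\pm(\frac32,0,-\frac32)$.

The entropy production is the Joule heat $G(x-y)^2$ of the linear resistor divided by the constant temperature. Dropping the constant factor, we study

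$$\sigma=\langle(x-y)^2\rangle .$$

The brackets denote either the upper limit of time averages along a bounded solution or the integral against an invariant probability measure. At $P_\pm$ we have $\sigma=9/4$.

The stored energy $x^2/18+y^2/2+7z^2/200$ has derivative $x^2-xh(x)-(x-y)^2$. Hence $\sigma=\frac94+\langle f\rangle$, where

$$f=x^2-xh(x)-\tfrac94=\begin{cases}\frac87x^2-\frac94,&|x|\le1,\\[2pt] \frac57X^2+\frac{18}7X,\quad X=|x|-\frac32,&|x|\ge1.\end{cases} \tag{2.3}$$

For an invariant measure, the last two equations of (2.2) give $\langle y\rangle=0$ and $\langle xy\rangle=\langle y^2\rangle$. Thus $\sigma=\mathrm{Var}\,x-\mathrm{Var}\,y+\langle x\rangle^2$. The last term is the zero mode removed in [1].

The characteristic polynomials in $|x|>1$ and in $|x|<1$ are, respectively,

$$s^3+\tfrac{25}7s^2+\tfrac{55}7s+\tfrac{1800}{49},\qquad s^3-\tfrac27s^2+4s-\tfrac{900}{49}.$$

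The first has roots $-\gamma,\Lambda,\bar\Lambda$ with $\Lambda=\delta+i\omega$. The second has roots $\lambda,\Lambda_0,\bar\Lambda_0$ with $\Lambda_0=-\mu+i\nu$. Their values are

$$\gamma=3.942129,\quad\delta=0.185350,\quad\omega=3.046988,$$
$$\lambda=2.217395,\quad\mu=0.965840,\quad\nu=2.711172.$$

Sign changes of the cubics fix $\gamma$ and $\lambda$ to within $10^{-6}$, and the other four numbers follow from the coefficients. Below, decimal values of derived constants are rounded, while decimals in inequalities are bounds.

Normalize all eigenvectors to have first component 1. This gives two systems of affine coordinates on $\mathbb R^3$.

- The *outer coordinates* $\Psi=\Psi_1+i\Psi_2$ and $S$ are centred at $P_+$, and $x=\frac32+\Psi_1+S$. In $x\ge1$ they obey $\Psi'=\Lambda\Psi$ and $S'=-\gamma S$.
- The *inner coordinates* $\chi=\chi_1+i\chi_2$ and $U$ are centred at $0$, and $x=U+\chi_1$. In $|x|\le1$ they obey $\chi'=\Lambda_0\chi$ and $U'=\lambda U$.

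On the plane $x=1$ we have $S=-\frac12-\Psi_1$ and $U=1-\chi_1$, so either $\Psi$ or $\chi$ determines the point. On this plane

$$\begin{aligned}x'&=1.9711+4.1275\Psi_1-3.0470\Psi_2=2.2174-3.1832\chi_1-2.7112\chi_2,\\ x''_{\rm out}&=-7.7702-24.7902\Psi_1-1.1295\Psi_2,\\ x''_{\rm in}&=4.9168-11.3344\chi_1+5.2371\chi_2.\end{aligned}\tag{2.4}$$

By (2.2), $x''_{\rm in}=x''_{\rm out}+\frac{27}7x'$. Solving these relations gives

$$\begin{aligned}\chi_1&=0.31803+0.05130\Psi_1+1.07347\Psi_2,&\chi_2&=-0.28254-1.58263\Psi_1-0.13652\Psi_2,\\ \Psi_1&=-0.15360-0.08069\chi_1-0.63448\chi_2,&\Psi_2&=-0.28892+0.93541\chi_1+0.03032\chi_2.\end{aligned}\tag{2.5}$$

We also need the outer coordinates inside $|x|\le1$. Put $n=1-x$. There the vector field equals the outer one minus $\frac{27}7n\,(1,0,0)$. The vector $(1,0,0)$ has outer components $\psi=0.01658-0.42740i$ and $s_0=0.98342$, determined by

$$\mathrm{Re}\,\psi+s_0=1,\qquad \mathrm{Re}(\Lambda\psi)-\gamma s_0=-\tfrac{18}7,\qquad \mathrm{Re}(\Lambda^2\psi)+\gamma^2s_0=(\tfrac{18}7)^2+9 .$$

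Therefore, in $|x|\le1$,

$$\Psi'=\Lambda\Psi+(-0.0639+1.6485i)\,n,\qquad S'=-\gamma S-\rho n,\qquad \rho=3.7932. \tag{2.6}$$

## 3. The confinement of the currents

We call a stay in $|x|<1$ a *passage*, and a stay in $x\ge1$ or $x\le-1$ a *visit*. A passage is a *return* if it ends on the side where it began, and a *transit* if it ends on the other side. Using the symmetry, we reflect endpoints on $x=-1$ to $x=1$.

Define the exit set

$$\mathcal E=\{x=1,\ x'<0,\ -0.007\le S\le0.002,\ \chi_1\le1.18\},$$

and let $\mathcal E^\circ$ be its interior in the plane. By (2.4) and (2.5), its points satisfy

$$0.25<\chi_1\le1.18,\qquad 0.5349\le\chi_2+0.1272\chi_1\le0.5492. \tag{3.1}$$

Write $\ell_\varphi=\chi_1\cos\varphi+\chi_2\sin\varphi$, and define two polygons in the plane $x=1$:

$$\begin{aligned}\mathcal D_r:\ \ &x'\ge0,\ \ S\le0.002,\ \ \ell_{150^\circ}\le0.5243,\ \ \ell_{170^\circ}\le0.4630,\ \ \ell_{250^\circ}\le0.2816,\ \ 7\chi_1-3\chi_2\le3;\\ \mathcal D_t:\ \ &\chi_1\le0.4865,\ \ \ell_{45^\circ}\le0.3678,\ \ \ell_{135^\circ}\le0.2102,\ \ \ell_{210^\circ}\le0.1319,\ \ \chi_2\ge-0.7.\end{aligned}$$

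Their vertices are listed in Appendix A1.

### 3.1 Passages

**Lemma 1.** *Consider an orbit starting in $\mathcal E$.*

- *If $U=0$, it stays in $|x|<1$ and tends to $0$.*
- *If $U>0$, it makes a return that ends in $\mathcal D_r$.*
- *If $U<0$, it makes a transit of duration $T>0.6$ whose reflected endpoint lies in $\mathcal D_t$.*

*In the last two cases the endpoint has $|\Psi|>0.03$.*

*Proof.* Let $\vartheta$ be the continuous argument of $\chi(t)$, and put $\kappa=\mu/\nu=0.35624$ and $\eta=\arctan\kappa=0.34223$. The quantity $J=|\chi|e^{\kappa\vartheta}$ is constant during a passage.

In the strip (3.1), $J$ increases with $\chi_2$. Along the long edges, its derivative has the sign of $0.9547\chi_1-0.4834\chi_2$, which increases with $\chi_1$ and is positive for $\chi_1\ge1$. Evaluating at the corners, we find at $t=0$

$$\begin{aligned}U\ge0:&\quad J\le1.2514,\quad\vartheta\ge0.387;\\ U\le0:&\quad1.239\le J\le1.3992,\quad0.315\le\vartheta\le0.4,\quad|\chi|\le1.246.\end{aligned}\tag{3.2}$$

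The local maxima of $e^{-\kappa\vartheta}\cos(\vartheta-\varphi)$ lie at $\vartheta=\varphi-\eta$ modulo $2\pi$. So if $\vartheta\ge\vartheta_*$, $|\chi|\le Ce^{-\kappa\vartheta}$ and $\vartheta_*\le\varphi-\eta<\vartheta_*+2\pi$, then

$$\ell_\varphi\le C\max\{1.0642\,e^{-\kappa\varphi},\ e^{-\kappa\vartheta_*}\cos(\varphi-\vartheta_*)\}. \tag{3.3}$$

*The case $U>0$.* Apply (3.3) with $C=1.2514$ and $\vartheta_*=0.387$. The choice $\varphi=\pi$ gives $x\ge\chi_1>-0.44$. Since $U$ grows, the passage ends on $x=1$, with $x'\ge0$. The three bounds on $\ell_\varphi$ in $\mathcal D_r$ also follow from (3.3), and $S\le0.002$ persists by (2.6).

The remaining inequality is checked in three ranges of the final angle.

- If $\vartheta\le\pi/2$, then $\chi_2\ge0.4075\chi_1$. With $x'\ge0$ this gives $\chi_1\le0.5172$, so $7\chi_1-3\chi_2<2.99$.
- If $\pi/2\le\vartheta\le3\pi/2$, then $\chi_1\le0$ and $|\chi|<0.72$.
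- If $\vartheta\ge3\pi/2$, then $|\chi|<0.24$.

In each range $7\chi_1-3\chi_2\le3$.

*The case $U\le0$.* The function $x=U+\chi_1$ decreases until $\vartheta=\pi-\eta$, which happens after $t=0.6$. From then on $|\chi|<0.52$. So the orbit cannot come back to $x=1$. It tends to $0$ if $U=0$, and it reaches $x=-1$ if $U<0$.

Since $e^{0.6\Lambda_0}=-0.03130+0.55930i$, the bounds (3.1) give, in terms of the initial point,

$$x(0.6)=3.7827(1-\chi_1)-0.0313\chi_1-0.5593\chi_2>-0.95 .$$

Hence $T>0.6$, and $|\chi(t)|<0.7$ for $t\ge0.6$. The reflected endpoint $-\chi(T)$ has argument $\vartheta'=\vartheta-\pi\ge-1.2$. Its modulus lies between $0.404e^{-\kappa\vartheta'}$ and $0.457e^{-\kappa\vartheta'}$. Applying (3.3) with $C=0.457$ and $\vartheta_*=-1.2$ places it in $\mathcal D_t$.

*The bound on $\Psi$.* The linear part of the map $\Psi\mapsto\chi$ has norm below $1.61$. So $|\Psi|\le0.03$ would put the endpoint within $0.049$ of $0.31803-0.28254i$. Its modulus would then lie in $[0.376,0.475]$, and its argument in $[-0.842,-0.610]$ modulo $2\pi$.

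At such arguments a return has modulus below $0.19$. A transit has modulus above $0.50$ on the first turn and below $0.07$ on later turns. Both are excluded. ∎

### 3.2 Visits

For a state with $x\ge1$, consider the outer linear solution and its peak value,

$$x(t)=\tfrac32+\mathrm{Re}(\Psi e^{\Lambda t})+Se^{-\gamma t},\qquad M=\max_{0\le t\le2\pi/\omega}\mathrm{Re}(\Psi e^{\Lambda t}).$$

Call the state *admissible* if

$$x(t)>1\ \text{ for }0<t\le1.2,\qquad-0.78\le S\le0.002,\qquad M\le0.845 .$$

The admissible states form a convex set that contains a neighbourhood of $P_+$.

**Lemma 2.** *All points of $\mathcal D_r\cup\mathcal D_t$ are admissible, and $M\le0.61$ on $\mathcal D_t$. An orbit starting at an admissible state with $\Psi\ne0$ stays in $1\le x<2.35$ until it leaves through $\mathcal E^\circ$, at a time $\tau>1.2$ and with $|\Psi(\tau)|<0.97$. If $M\le0.61$, the exit point has $U>0$.*

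*Proof.* By convexity, the first assertion needs checking only at the vertices. Put

$$V=x'+\gamma(x-1)=\tfrac\gamma2+\mathrm{Re}\big((\Lambda+\gamma)\Psi e^{\Lambda t}\big),$$

so that $(e^{\gamma t}(x-1))'=e^{\gamma t}V$. Each vertex in Appendix A1 is of one of two types.

*Type A: $|\Psi|\le0.3$.* Here $|\Lambda+\gamma|\cdot0.3\,e^{1.2\delta}<1.93<\gamma/2$. Thus $V>0$ on $[0,1.2]$, and $x>1$ on $(0,1.2]$. Also $M\le0.3e^{2\pi\delta/\omega}<0.44$.

*Type B: $\Psi_1\le0$, $\Psi_2\ge-0.76$, $V(0)\ge0$ and $V'(0)=-8.519\Psi_1-13.141\Psi_2>0$.* Here $\theta=\arg\Psi$ can be taken in $(-213^\circ,-90^\circ]$. The phase of $V'$ starts in $(-90^\circ,33^\circ)$ and advances by less than $210^\circ$ on $[0,1.2]$. So $V'$ changes sign at most once, and $e^{\gamma t}(x-1)$ first increases and then possibly decreases. Since

$$x(1.2)-1=0.4956-1.0960\Psi_1+0.6150\Psi_2>0,$$

we again have $x>1$ on $(0,1.2]$.

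The local maxima of $\mathrm{Re}(\Psi e^{\Lambda t})$ occur at phase $\arctan(\delta/\omega)$ modulo $2\pi$. If $\theta$ is the initial phase, the maximum reached at phase $\arctan(\delta/\omega)$ has height

$$1.00185\,|\Psi|\,e^{-\theta\delta/\omega}. \tag{3.4}$$

For type B this is $M$. The table now gives the bounds on $M$ and on $S=-\frac12-\Psi_1$.

Next take an admissible state with $\Psi\ne0$. Its oscillation grows, so $\tau=\inf\{t:x(t)<1\}$ is finite, and $\tau>1.2$. Since $e^{-1.2\gamma}<0.00883$, we have $-0.007<S(\tau)<0.002$. Equivalently, $-0.502<\Psi_1(\tau)<-0.493$.

If $x'(\tau)$ vanished, (2.4) would give $x''_{\rm out}=-8.50-26.32\Psi_1>0$, and the orbit would not leave. So $x'(\tau)<0$, which also gives $\Psi_2(\tau)>-0.034$.

Extend the linear solution to all times, and consider a local maximum of $\Psi_1(t)$ before $\tau$.

- If it occurs at or before time $2\pi/\omega$, its height is at most $M$, because successive maxima increase.
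- If it occurs later, the preceding minimum lies within the visit. There $\Psi_1\ge-\frac12-S\ge-0.502$, so the height is at most $0.502e^{\pi\delta/\omega}<0.61$.

Thus all these heights are at most $\max(M,0.61)$, and $x<2.35$ throughout the visit.

Suppose $\Psi_2(\tau)\ge0.826$. Then $|\Psi(\tau)|\ge0.9619$ and $0<\arg\Psi(\tau)\le2.117$. By (3.4), the last maximum has height above $0.847$, a contradiction. Hence $\Psi_2(\tau)<0.826$, which gives $|\Psi(\tau)|<0.97$ and, by (2.5), $\chi_1<1.18$.

In the same way, $\Psi_2(\tau)\ge0.65$ would force a height above $0.71$. So $M\le0.61$ implies $\Psi_2(\tau)<0.65$, and then $\chi_1<1$. ∎

By the two lemmas, an orbit that meets $\pm\mathcal E$ alternates between passages and visits forever, unless some passage converges to $0$. Each of these visits lasts less than $\delta^{-1}\ln(0.97/0.03)<19$.

### 3.3 The attractor

**Theorem 1.** *There is an open invariant set $\mathcal B$ containing $0$ and $P_\pm$, and a compact invariant set $\mathcal A\subset\mathcal B$, with the following properties.*

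1. *$\mathcal A$ has a compact forward-invariant neighbourhood, attracts every compact subset of $\mathcal B$, and contains the steady states with their unstable manifolds.*
2. *Every solution in $\mathcal B$ eventually satisfies $|x|<2.35$.*
3. *There is a compact forward-invariant set $\mathcal K\subset\mathcal B$, containing neither $P_+$ nor $P_-$, which contains the limit set of every solution in $\mathcal B$ that does not converge to $P_\pm$.*

*Proof.* Let $\mathcal B$ consist of the states whose forward orbit meets $\pm\mathcal E^\circ$ or converges to a steady state. By the lemmas, $\mathcal B$ is invariant and satisfies property 2.

Crossing $\pm\mathcal E^\circ$ is an open condition, since the crossing is transversal. Neighbourhoods of $P_\pm$ lie in $\mathcal B$ by Lemma 2. An orbit starting near $0$ either converges to $0$ or reaches $|x|=1$ with $|\chi|<0.1$. The disc $|\chi|<0.1$ lies in $\mathcal D_r$, and $\Psi\ne0$ on it. So a neighbourhood of $0$ lies in $\mathcal B$ as well, and $\mathcal B$ is open.

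Let $\mathcal K$ be the closure of the union of all forward orbits from $\pm\mathcal E$. It is forward invariant and contains $0$. It is bounded, because $|\chi|<1.25$ in passages, while $|\Psi|<0.97$ and $|S|\le0.78$ in visits. It omits $P_\pm$, because $|\Psi|>0.03$ in visits.

To see that $\mathcal K\subset\mathcal B$, let $p=\lim p_j$ with $p_j$ on these orbits. Consider the time from $p_j$ to the next end of a passage. If it is bounded along a subsequence, the orbit of $p$ meets $\pm(\mathcal D_r\cup\mathcal D_t)$ with $|\Psi|\ge0.03$, and Lemma 2 applies. Otherwise the orbit of $p$ is bounded and stays in $|x|\le1$ after time 19, so it tends to $0$. This proves property 3.

The remaining step is standard [14]. Denote the flow by $\phi_t$, and let $N\subset\mathcal B$ be a compact neighbourhood of $\mathcal K\cup\{P_\pm\}$. Every orbit in $\mathcal B$ eventually stays in the interior of $N$. By compactness, there is a $t_0$ such that each point of $N$ lies in $N$ again at some time in $[1,t_0]$.

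Thus $N'=\bigcup_{0\le t\le t_0}\phi_t(N)$ is compact and forward invariant, and it absorbs every compact subset of $\mathcal B$. Put $\mathcal A=\bigcap_{t\ge0}\phi_t(N')$. This set attracts compact subsets of $\mathcal B$ and contains every point whose backward orbit has compact closure in $\mathcal B$. Some $\phi_t$ carries a neighbourhood of $\mathcal A$ into $N'$, so $N'$ is itself a neighbourhood of $\mathcal A$. ∎

Every attractor that can be reached from arbitrarily close to a steady state lies in $\mathcal A$. The double scroll seen in simulations is of this kind.

## 4. The entropy analysis of the currents

Define

$$Q=\frac{|\Psi|^2}{4\delta}+\mathrm{Re}\frac{\Psi^2}{4\Lambda}-\frac{S^2}{2\gamma}+2S\,\mathrm{Re}\frac{\Psi}{\Lambda-\gamma},\qquad W=\frac57Q+\frac{18}7\Big(\mathrm{Re}\frac\Psi\Lambda-\frac S\gamma\Big).$$

In $x\ge1$ we have $Q'=(\Psi_1+S)^2$, and so $W'=f$ by (2.3).

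To a passage of duration $T$ that starts at $p\in\mathcal E$ and has reflected endpoint $p'$, assign the *excess*

$$c=\int_0^Tf\,dt+W(p)-W(p').$$

The integral of $f$ over consecutive passages and visits is the sum of the excesses plus a bounded boundary term. We show that every excess is negative.

### 4.1 Returns

**Lemma 3.** *A return starting in $\mathcal E$ has $c\le-\frac14\int_0^Tn^2\,dt$.*

*Proof.* For a return, $c=\int_0^T(f-W')\,dt$. In $|x|\le1$,

$$f-W'=n\big[-\tfrac37(1-n)+\tfrac{27}7\partial_xW\big],$$
$$\partial_xW=-1-\tfrac57(0.34080\Psi_1+0.88986\Psi_2+0.36611S).$$

From $x=1-n$ and (2.6),

$$\Psi_1=-\tfrac12-n-S,\qquad\omega\Psi_2=n'-\tfrac\delta2-(\delta+\tfrac{27}7)n-(\delta+\gamma)S. \tag{4.1}$$

Substitute these expressions. Since $n(0)=n(T)=0$, the term in $nn'$ integrates to zero, and

$$c=\int_0^Tn\,(-3.7417+4.6202\,n+3.2513\,S)\,dt. \tag{4.2}$$

Inserting (4.1) into the imaginary part of (2.6) gives

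$$n''-4.2278\,n'+20.6667\,n+26.3202\,S+4.6592=0 .$$

Multiplying by $n$ and integrating, we obtain

$$0=\int_0^T\big[-n'^2+n(4.6592+20.6667\,n+26.3202\,S)\big]dt .$$

Add three quarters of this identity to (4.2):

$$c=\int_0^T\big[-\tfrac34n'^2+n(-0.2472+20.1202\,n+22.9915\,S)\big]dt .$$

By (2.6), $S=S(0)e^{-\gamma t}-\rho\int_0^te^{-\gamma(t-s)}n(s)\,ds$. Because $n\ge0$ and $S(0)\le0.002$, the term $-0.2472\,n$ outweighs the contribution of $S(0)$.

Extend $n$ by zero, and let $\hat n(\xi)$ be its unitary Fourier transform. Parseval's formula gives

$$c\le\int\Big(20.121-\tfrac34\xi^2-\frac{343.7}{\gamma^2+\xi^2}\Big)|\hat n(\xi)|^2d\xi .$$

By the arithmetic–geometric mean inequality, the bracket is at most

$$20.121+\tfrac34\gamma^2-2\sqrt{\tfrac34\cdot343.7}<-0.33 .\qquad∎$$

### 4.2 Transits

**Lemma 4.** *A transit starting in $\mathcal E$ has $c\le-T/20$.*

*Proof.* The even function

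$$Q_0=\frac{U^2}{2\lambda}-\frac{|\chi|^2}{4\mu}+\mathrm{Re}\frac{\chi^2}{4\Lambda_0}+2U\,\mathrm{Re}\frac{\chi}{\Lambda_0+\lambda}$$

satisfies $Q_0'=x^2$ in $|x|\le1$. Let $\Phi$ be the restriction of $W-\frac87Q_0$ to the plane $x=1$. By (2.3),

$$c=\Phi(\chi(0))-\Phi(-\chi(T))-\tfrac94T .$$

Up to a constant, which cancels, $\Phi=\Phi_1+\Phi_2$ (see Appendix A2), where

$$\Phi_1=0.3523\chi_1-0.9476\chi_2,$$
$$\Phi_2=1.2446\chi_1^2+0.7169\chi_1\chi_2+0.7099\chi_2^2\ge0.52|\chi|^2 .$$

Put $r=|\chi(t)|$ and $\Gamma(t)=\Phi_1(-\chi(t))+0.52r^2+2.2t$. Then

$$c+T/20\le\Phi(\chi(0))-\Gamma(T),\qquad\Gamma'\ge2.2-2.91r-1.005r^2 .$$

For $t\ge0.6$ we have $r<0.7$, so $\Gamma'\ge-0.33$. Moreover $\Gamma'>0$ once $r\le0.62$, which takes an additional time of less than $0.126$. Since $T>0.6$, it follows that $\Gamma(T)\ge\Gamma(0.6)-0.042$.

In terms of the initial point,

$$\Phi(\chi(0))-\Gamma(0.6)=1.0814\chi_1^2+0.7169\chi_1\chi_2+0.5467\chi_2^2-0.1887\chi_1-1.1149\chi_2-1.32 .$$

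This function is convex. The part of (3.1) with $\chi_1\ge1$ is a parallelogram, and the values at its corners are as follows.

| Corner | $(1,\,0.4077)$ | $(1,\,0.4220)$ | $(1.18,\,0.3848)$ | $(1.18,\,0.3991)$ |
|---|---|---|---|---|
| Value | $-0.499$ | $-0.498$ | $-0.060$ | $-0.057$ |

Hence $c+T/20\le-0.056+0.042<0$. ∎

### 4.3 The extrema

Put $d(x)=\max(1-|x|,0)$.

**Theorem 2.** *Every solution in $\mathcal B$ satisfies*

$$\big\langle(x-y)^2+\tfrac1{20}d(x)^2\big\rangle\le\tfrac94 . \tag{4.3}$$

*Among invariant probability measures on $\mathcal A$, the maximum $\sigma=9/4$ is attained only by those supported on $\{P_+,P_-\}$. The minimum $\sigma=0$ is attained only at the origin.*

*Moreover, there is a constant $\sigma_*<9/4$ such that $\sigma\le\sigma_*$ for every solution in $\mathcal B$ that does not converge to $P_\pm$. In particular, this holds for almost every solution in $\mathcal B$.*

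*Proof.* Inequality (4.3) is clear for a solution that converges to a steady state. Any other solution in $\mathcal B$ meets $\pm\mathcal E$.

We have $d\le n$ in a return and $d\le1$ in a transit. So Lemmas 3 and 4 give $c+\frac1{20}\int d^2\,dt\le0$ for each completed passage. In an unfinished passage $f+d^2/20<0$ pointwise. An unfinished visit contributes a bounded difference of values of $W$. Therefore $\int_0^t(f+d^2/20)\,dt$ is bounded above uniformly in $t$, and (4.3) follows from the energy balance.

By Birkhoff's theorem, (4.3) also holds for every invariant measure with compact support in $\mathcal B$. If $\sigma=9/4$, then $d=0$ on the support. Each orbit in the support then stays in one outer region and is bounded for all positive and negative times. The outer linear system is hyperbolic, so that orbit is $P_+$ or $P_-$.

For the minimum, note that $x^2-xh(x)\ge\frac57x^2$. Thus $\sigma=0$ forces $x=0$ on the support, and then $y=z=0$ by (2.2).

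Finally, the invariant probability measures on $\mathcal K$ form a weakly compact set on which $\sigma$ is continuous. Since $P_\pm\notin\mathcal K$, the maximum $\sigma_*$ over this set is less than $9/4$. If a solution in $\mathcal B$ does not converge to $P_\pm$, every limit of its empirical measures belongs to this set, by Theorem 1. The solutions that do converge to $P_\pm$ lie on their one-dimensional stable manifolds, which have zero volume. ∎

### 4.4 Spirals at other conductances

For motions that stay on one side, no trapping region is needed. We return to (2.1), whose positive steady state has $v_1=k=0.3/(G-0.5)$.

**Theorem 3.** *Let $0.70\le G\le0.76$. Every invariant probability measure of (2.1) with compact support in $\{v_1\ge-1\}$ satisfies*

$$\langle(v_1-v_2)^2\rangle\le k^2,$$

*with equality only for the positive steady state. The inequality also holds along every bounded solution that eventually stays in $v_1\ge-1$.*

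*Proof.* The last assertion follows from the first by taking limits of empirical measures.

Put $v=v_1$, $u=\mathrm{sat}\,v$, $w=v-u$ and $j=G(v_1-v_2)$. A tilde denotes the deviation from the steady values $k$, $1$, $k-1$ and $Gk$, respectively. With $\zeta=-(i_L+Gk)/7$, the equations become

$$\tilde\jmath=\ddot\zeta+7\zeta,\qquad G\tilde v=\ddot\zeta+G\dot\zeta+7\zeta,$$
$$0.3\tilde u=\tfrac19\dot v-0.5\tilde v+\tilde\jmath,\qquad0.3\tilde w=0.8\tilde v-\tfrac19\dot v-\tilde\jmath .$$

Averaging gives $\langle\tilde\jmath\rangle=G\langle\tilde v\rangle=Gk\langle\tilde u\rangle$. For $v\ge-1$ we have $(1-u)w=0$, that is, $\tilde u\tilde w=-(k-1)\tilde u$.

Let $\Delta=(G-0.5)(0.8-G)$. This lies in $[0.01,0.02]$, and $k^2/(k-1)=0.09/\Delta$. Combining these relations gives

$$\Delta\big(G^2k^2-\langle j^2\rangle\big)=0.18\,G^2\langle\tilde u\tilde w\rangle-\Delta\langle\tilde\jmath^{\,2}\rangle . \tag{4.4}$$

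The stationary process $\zeta(t)$ has four bounded derivatives. Let $\varpi$ be its spectral measure, including the zero mode, in the squared frequency $q\ge0$. Put $p=7-q$. The linear relations above give

$$\langle\tilde\jmath^{\,2}\rangle=\int p^2\,d\varpi,\qquad0.09\,G^2\langle\tilde u\tilde w\rangle=\int R\,d\varpi,$$

where $81R=81\Delta p^2+q\,[G^2(93.6-19q)-p^2]$.

Almost everywhere $\dot u\dot w=0$, and $\tilde u\dot v$ is a total derivative. These two facts give, respectively,

$$\int qR\,d\varpi=0,\qquad\int q\,[G^2(63-10q)-p^2]\,d\varpi=0 .$$

Multiply (4.4) by 81. Add $-81\cdot0.36$ times the first constraint and $1.1$ times the second. The result is $81\Delta(G^2k^2-\langle j^2\rangle)=\int\Pi\,d\varpi$, where

$$\Pi=81\Delta p^2(1-0.36q)+G^2q\,(6.84q^2-82.696q+256.5)+qp^2(0.36q-3.1).$$

The quadratic in the middle term has negative discriminant, so $\Pi$ is nondecreasing in $G^2$. Also $\Pi$ is affine in $\Delta$. It therefore suffices to take $G^2=0.49$ with $\Delta=0.02$ and with $\Delta=0.01$. In these two cases $\Pi$ equals, exactly,

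$$(0.6q^2-4.48q+8.1)^2+0.0044q^3+(0.51336q^2-4.8958q+13.77),$$
$$(0.6q^2-4.24q+5.9)^2+0.008q^3+(0.35376q^2-1.8114q+4.88).$$

The final quadratic in each line has negative discriminant. Thus $\Pi>0$ for $q\ge0$, and the inequality follows. Equality forces $\varpi=0$, that is, $\zeta\equiv0$. ∎

## 5. Consequences for the HMM analysis

At $G=0.7$, record each passage as a return $\mathsf R$ or a transit $\mathsf T$. Given the initial scroll, this sequence determines the scroll occupied in every later visit.

**Corollary.** *After a solution in $\mathcal B$ first meets $\pm\mathcal E$, every visit lasts between $1.2$ and $19$ time units, and the word $\mathsf{TT}$ never occurs. If $N_{\mathsf T}(t)$ is the number of transits up to time $t$, then*

$$\limsup_{t\to\infty}\frac1t\Big(\int_0^t(x-y)^2\,ds+0.03\,N_{\mathsf T}(t)\Big)\le\frac94 .$$

*A stationary HMM that emits only words realized by these orbits has entropy rate at most $\ln\frac{1+\sqrt5}2$ per passage, whatever its number of hidden states.*

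*Proof.* The durations were found in §3.2. A transit ends in $\mathcal D_t$, so by Lemma 2 the next exit has $U>0$. By Lemma 1, the next passage is then a return.

Each transit has $c\le-T/20<-0.03$, and each return has $c\le0$. Summing as in Theorem 2 gives the inequality.

The number of words without $\mathsf{TT}$ grows at the rate of the Perron–Frobenius eigenvalue of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, which is $(1+\sqrt5)/2$. The entropy of a word of given length is at most the logarithm of the number of possible words. ∎

## 6. Discussion and Conclusion

On the classical attractor, both extrema of the entropy production belong to unstable steady states. The spiral and double-scroll oscillations lie strictly between them. The dynamics therefore selects neither the maximum nor the minimum. The variances measured in [1] order the states differently because they omit the zero mode: they vanish at $P_\pm$, where the heat is largest.

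Theorem 1 also shows that each scroll has a hole at its centre. No orbit leaving $P_\pm$ returns close to either of these points, so they have no homoclinic orbit at these parameters.

The estimates in §3 and §§4.1–4.2 reduce to finitely many strict inequalities between continuous functions of the component values. The only exceptions are $x'\ge0$ and $S\le0.002$, which hold by construction. Theorems 1 and 2 therefore persist for nearby component values, with $P_\pm$ and $9/4$ replaced by the perturbed steady states and their entropy production.

The results have several limits. We have not estimated the size of that parameter neighbourhood or of the gap $9/4-\sigma_*$. At the two conductances of [1], only the one-scroll bound is proved. Theorem 2 says nothing about orbits outside $\mathcal B$, such as the large saddle cycle seen in simulations. The control pulses of [1] and the heat produced inside the active diode are not included. Finally, we do not prove that typical orbits in $\mathcal A$ are chaotic. The bounds hold whether they are or not.

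## Appendix

**A1. The vertices of the polygons.** The rows are the intersections of consecutive sides, in the order in which the sides are listed in §3. The values of $\Psi$ come from (2.5), and those of $M$ from (3.4). The first and sixth rows lie on $x'=0$, so $V(0)=0$ there. The first two rows have $S=0.002$ exactly.

| Polygon | $(\chi_1,\chi_2)$ | $(\Psi_1,\Psi_2)$ | Type | $M$ |
|---|---|---|---|---|
| $\mathcal D_r$ | $(0.2567,\ 0.5165)$ | $(-0.5020,\ -0.0331)$ | B | $0.608$ |
| $\mathcal D_r$ | $(-0.2687,\ 0.5833)$ | $(-0.5020,\ -0.5225)$ | B | $0.837$ |
| $\mathcal D_r$ | $(-0.4107,\ 0.3373)$ | $(-0.3345,\ -0.6628)$ | B | $0.842$ |
| $\mathcal D_r$ | $(-0.4914,\ -0.1208)$ | $(-0.0373,\ -0.7523)$ | B | $0.833$ |
| $\mathcal D_r$ | $(0.2596,\ -0.3942)$ | $(0.0755,\ -0.0580)$ | A | $<0.44$ |
| $\mathcal D_r$ | $(0.5183,\ 0.2093)$ | $(-0.3282,\ 0.2022)$ | B | $0.484$ |
| $\mathcal D_t$ | $(0.4865,\ 0.0336)$ | $(-0.2142,\ 0.1672)$ | A | $<0.44$ |
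| $\mathcal D_t$ | $(0.1114,\ 0.4087)$ | $(-0.4219,\ -0.1723)$ | B | $0.540$ |
| $\mathcal D_t$ | $(-0.2054,\ 0.0919)$ | $(-0.1953,\ -0.4782)$ | B | $0.583$ |
| $\mathcal D_t$ | $(0.2518,\ -0.7000)$ | $(0.2702,\ -0.0746)$ | A | $<0.44$ |
| $\mathcal D_t$ | $(0.4865,\ -0.7000)$ | $(0.2513,\ 0.1449)$ | A | $<0.44$ |

**A2. The auxiliary functions.** In the outer coordinates,

$$Q=1.35377\Psi_1^2+0.16349\Psi_1\Psi_2+1.34383\Psi_2^2-0.12684S^2-0.32113S\Psi_1+0.26045S\Psi_2 .$$

Differentiating along $(\psi,s_0)$ gives the expression for $\partial_xW$ in Lemma 3. On the plane $x=1$, up to additive constants,

$$\begin{aligned}W&=1.10576\Psi_1^2-0.06926\Psi_1\Psi_2+0.95988\Psi_2^2+0.72753\Psi_1+0.74779\Psi_2\\&=0.85231\chi_1^2+0.20894\chi_1\chi_2+0.44735\chi_2^2+0.15771\chi_1-0.25259\chi_2,\\ Q_0&=-0.34322\chi_1^2-0.44445\chi_1\chi_2-0.22969\chi_2^2-0.17026\chi_1+0.60810\chi_2 .\end{aligned}$$

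These give $\Phi=W-\frac87Q_0$ in Lemma 4.
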